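\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Analytic Semiroots of Cusps through Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cano, Corral and Senovilla-Sanz proved that the semimodule of differential values of an analytic semiroot of a cusp is a truncation of the semimodule of the cusp. We give a short and self-contained proof. The value of a $1$-form on a semiroot is read from its Jacobian with the $1$-form that defines the semiroot. For the preceding elements of the standard basis, this Jacobian has the same value on all the cusps attached to the cuspidal divisor. The same formula gives the divisorial orders of a standard basis, and Delorme's decomposition is not needed.
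\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Zariski \cite{Z}, the values of differential $1$-forms along a plane branch have been the basic discrete invariants of its analytic type, and they organize the classification of Hefez and Hernandes \cite{HH}. For branches with one Puiseux pair, called cusps, their structure was found by Delorme \cite{D}. Cano, Corral and Senovilla-Sanz \cite{CCS} interpreted that structure by means of dicritical foliations. The purpose of this paper is to give a simpler proof of their main theorem.

Let $\mathcal C$ be a cusp with Puiseux pair $(n,m)$, where $2\le n<m$ are coprime. Let $E$ be the last divisor of its minimal reduction of singularities, and let $\nu_E$ be the order along $E$. The finite values $\nu_{\mathcal C}(\omega)$ of holomorphic $1$-forms make up a semimodule $\Lambda=\Lambda^{\mathcal C}$ over the semigroup $\Gamma=\langle n,m\rangle$. Its minimal generators
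$$
\lambda_{-1}=n<\lambda_0=m<\lambda_1<\cdots<\lambda_s
$$
determine the truncations $\Lambda_i=\bigcup_{j\le i}(\lambda_j+\Gamma)$. They also determine the \emph{axes} $u_i$ and the \emph{critical orders} $t_i$, through $t_{-1}=n$, $t_0=m$ and
\begin{equation}\label{eq:axes}
u_i=\min\bigl(\Lambda_{i-2}\cap(\lambda_{i-1}+\Gamma)\bigr),\quad
t_i=t_{i-1}+u_i-\lambda_{i-1},\quad 1\le i\le s+1.
\end{equation}
A \emph{standard basis} for $\mathcal C$ consists of $1$-forms $\omega_{-1}=dx,\ \omega_0=dy,\ \omega_1,\dots,\omega_s$ with $\nu_{\mathcal C}(\omega_j)=\lambda_j$. It becomes an \emph{extended standard basis} when we append a $1$-form $\omega_{s+1}$ with $\nu_E(\omega_{s+1})=t_{s+1}$ and $\nu_{\mathcal C}(\omega_{s+1})=\infty$.

Take $1\le i\le s+1$ and a \emph{free} point $P\in E$, that is, one lying on no other exceptional component. We shall see that $\omega_i$ has exactly one invariant branch $\mathcal C^i_P$ whose strict transform is smooth and transverse to $E$ at $P$. These branches are the \emph{analytic semiroots} of $\mathcal C$.

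\begin{theorem}[{\cite[Theorems 1.1 and 8.8]{CCS}}]\label{th:main}
Let $\omega_{-1},\omega_0,\dots,\omega_{s+1}$ be any extended standard basis for $\mathcal C$. For every $1\le i\le s+1$ and every free point $P\in E$, the branch $\mathcal C^i_P$ has semimodule of differential values $\Lambda_{i-1}$, and it admits $\omega_{-1},\omega_0,\dots,\omega_i$ as an extended standard basis.
\end{theorem}

The only earlier proof that we know is the one in \cite{CCS}. It rests on bounds for conductors obtained with circular intervals (Appendix A there), on a simultaneous induction for five statements about standard bases (Appendix B), and on Delorme's decomposition of each $\omega_i$ in terms of $\omega_{-1},\dots,\omega_j$, for all $0\le j<i$ (Appendix C).

We use instead one formula. Write $\eta\wedge\theta=J(\eta,\theta)\,dx\wedge dy$. If $\nu_E(\theta)<nm$ and the difference $\nu_{\mathcal C}-\nu_E$ is larger for $\theta$ than for $\eta$, then
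$$
\nu_{\mathcal C}(J(\eta,\theta))=\nu_{\mathcal C}(\eta)+\nu_E(\theta)-n-m.
$$
The left side is the value of a function, and this has two consequences. First, when it is smaller than $nm$, it does not change if $\mathcal C$ is replaced by a semiroot. This carries the values $\lambda_j$ from $\mathcal C$ to $\mathcal C^i_P$. Second, it belongs to $\Gamma$. This restricts the $1$-forms with a value outside $\Lambda_{i-1}$ (Proposition \ref{prop:key}). On $\mathcal C$ the restriction gives $\nu_E(\omega_i)=t_i$, and on $\mathcal C^i_P$ it shows that no such $1$-form exists.

Several ingredients are known. Lemma \ref{lem:tail} is Delorme's \cite[Lemma 12(a)]{D}; see also \cite[Section 2]{AAM}. The cancellation procedure in Proposition \ref{prop:orders} is his algorithm, in the form used in \cite[Appendix B]{CCS}. Lemma \ref{lem:initial} and the growth of $\lambda_j-t_j$ are in \cite{CCS} as well. We prove all of these here. The identity behind the formula is classical when $\theta$ is the differential of an equation of the branch, see for instance \cite[Section 3]{AH}. Jacobian curves were used by G\'omez-Mart\'{\i}nez \cite{G} to compare the Zariski invariants of the separatrices of a dicritical foliation. Our contribution is to apply the formula to the elements of a standard basis in the two ways just described. Dicritical $1$-forms attached to branches with several Puiseux pairs, which we do not consider, are studied in \cite{CHH,FR}.

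\section{Divisorial Order and Jacobians}

\subsection{The Semigroup}
Put $F=nm-n-m$. Each integer $p$ can be written in just one way as $\alpha n+\beta m$ with $\alpha\in\mathbb Z$ and $0\le\beta<n$, and $p\in\Gamma$ exactly when $\alpha\ge0$. Since $F-p=(-1-\alpha)n+(n-1-\beta)m$, we get the classical symmetry
\begin{equation}\label{eq:gaps}
p\notin\Gamma\iff F-p\in\Gamma\iff p=nm-an-bm\ \text{ for some } a,b\ge1 .
\end{equation}
In particular $F\notin\Gamma$, and every integer outside $\Gamma$ is smaller than $nm$. Moreover, an element of $\Gamma$ smaller than $nm$ has only one expression $\alpha n+\beta m$ with $\alpha,\beta\ge0$.

\subsection{Cusps Attached to the Divisor}
As in \cite{CCS}, the coordinates $(x,y)$ are such that $y=0$ has maximal contact with $\mathcal C$. The reduction of singularities $\pi$ is then a composition of monomial maps. Around the free points of $E$ it has the usual toric expression
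$$
x=z^nw^{n'},\qquad y=z^mw^{m'},\qquad nm'-mn'=1,
$$
and the free points are given by $z=0$, $w\ne0$. An \emph{$E$-cusp} $\mathcal D$ is a branch whose strict transform is smooth and transverse to $E$ at a free point, that is, a graph $w=w(z)$ with $w(0)\neq0$. Thus $z$ is a parameter on $\mathcal D$. The branch $\mathcal C$ is an $E$-cusp.

For $f\in\mathbb C\{x,y\}$, the value $\nu_{\mathcal D}(f)$ is the order in $z$ of the restriction of $f$ to $\mathcal D$. If a holomorphic $1$-form $\omega$ restricts to $h(z)\,dz/z$, then $\nu_{\mathcal D}(\omega)$ is the order of $h$. It is infinite exactly when $\mathcal D$ is invariant by $\omega$.

The \emph{divisorial order} $\nu_E(f)$ is the least weight $\alpha n+\beta m$ of a monomial $x^\alpha y^\beta$ of $f$. For $1$-forms, we have
$$
\nu_E(A\,dx+B\,dy)=\min\{\nu_E(A)+n,\ \nu_E(B)+m\}.
$$
These are the orders in $z$ of the pull-backs by $\pi$, when $1$-forms are written in the basis $dz/z$, $dw/w$. Hence $\nu_E\le\nu_{\mathcal D}$, both for functions and for $1$-forms. Finite divisorial orders belong to $\Gamma$.

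\begin{defn}
The \emph{excess} of a $1$-form $\omega\ne0$ on an $E$-cusp $\mathcal D$ is
$$
\delta_{\mathcal D}(\omega)=\nu_{\mathcal D}(\omega)-\nu_E(\omega)\in\mathbb Z_{\ge0}\cup\{\infty\}.
$$
\end{defn}

\begin{lemma}\label{lem:initial}
Let $\mathcal D$ be an $E$-cusp.
\begin{enumerate}
\item If $\nu_E(f)<nm$, then $\nu_{\mathcal D}(f)=\nu_E(f)$. Every finite value of a function on $\mathcal D$ belongs to $\Gamma$.
\item Let $\theta=A\,dx+B\,dy$ satisfy $\nu_E(\theta)<nm$ and $\delta_{\mathcal D}(\theta)>0$. Then $\nu_{\mathcal D}(B)=\nu_E(\theta)-m$, and $\theta$ has exactly one invariant $E$-cusp through each free point of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\nu_E(f)<nm$, only one monomial of $f$ has the least weight, so nothing cancels it on $\mathcal D$. Otherwise $\nu_{\mathcal D}(f)\ge nm$, and all such integers are in $\Gamma$.

(2) For the same reason, the part of $\theta$ of weight $r=\nu_E(\theta)$ is a single term $x^\alpha y^\beta(\mu\,dx/x+\zeta\,dy/y)$, with $(\mu,\zeta)\ne(0,0)$. Hence
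$$
\pi^*\theta=z^rw^{\alpha n'+\beta m'}\Bigl((n\mu+m\zeta+zg_1)\frac{dz}{z}+(n'\mu+m'\zeta+zg_2)\frac{dw}{w}\Bigr),
$$
where $g_1,g_2$ are holomorphic near the free points. The excess is positive, so $n\mu+m\zeta=0$. This forces $\zeta\ne0$ and $n'\mu+m'\zeta\ne0$. The first condition gives $\nu_E(B)=r-m$, and then $\nu_{\mathcal D}(B)=r-m$ by (1). By the second, the equation
$$
\frac{dw}{dz}=-\frac{wg_1}{n'\mu+m'\zeta+zg_2}
$$
of the invariant graphs is holomorphic at each free point, and so it has exactly one solution through that point.
\end{proof}

\subsection{The Value of a Jacobian}
Recall that the function $J(\eta,\theta)$ is defined by $\eta\wedge\theta=J(\eta,\theta)\,dx\wedge dy$.

\begin{lemma}\label{lem:jac}
Let $\mathcal D$ be an $E$-cusp and let $\eta,\theta$ be nonzero $1$-forms with $\nu_E(\theta)<nm$. If $\delta_{\mathcal D}(\eta)<\delta_{\mathcal D}(\theta)$, or if $\mathcal D$ is invariant by $\theta$, then
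$$
\nu_{\mathcal D}(J(\eta,\theta))=\nu_{\mathcal D}(\eta)+\nu_E(\theta)-n-m .
$$
In particular, the right side belongs to $\Gamma$ when it is finite.
\end{lemma}

\begin{proof}
If $B$ and $B'$ are the coefficients of $dy$ in $\theta$ and in $\eta$, we have
$$
J(\eta,\theta)\,dx=B\eta-B'\theta .
$$
By Lemma \ref{lem:initial}(2), and since $\nu_{\mathcal D}(B')\ge\nu_E(B')\ge\nu_E(\eta)-m$,
\begin{align*}
\nu_{\mathcal D}(B\eta)&=\nu_E(\theta)+\nu_E(\eta)-m+\delta_{\mathcal D}(\eta),\\
\nu_{\mathcal D}(B'\theta)&\ge\nu_E(\theta)+\nu_E(\eta)-m+\delta_{\mathcal D}(\theta).
\end{align*}
So $B'\theta$ either has a larger value than $B\eta$ or vanishes on $\mathcal D$. In both cases $\nu_{\mathcal D}(J(\eta,\theta))+n=\nu_{\mathcal D}(B\eta)$. The last assertion follows from Lemma \ref{lem:initial}(1).
\end{proof}

\section{Truncated Semimodules}

The generators of $\Lambda$ are $\lambda_{-1}=\min\Lambda$ and $\lambda_j=\min(\Lambda\setminus\Lambda_{j-1})$. The first two are indeed $n$ and $m$: a value of $A\,dx+B\,dy$ below $m$ is the value of $A\,dx$, so it lies in $n+\Gamma$, whereas $m\notin n+\Gamma$. It follows that $\Lambda_0=\Gamma\setminus\{0\}$ and $u_1=t_1=n+m$. Put
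$$
c_j=t_j-n-m,\qquad \delta_j=\lambda_j-t_j .
$$
From \eqref{eq:axes} we get $0=c_1\le c_2\le\cdots\le c_{s+1}$ and
\begin{equation}\label{eq:u}
u_j=t_j+\delta_{j-1},\qquad 1\le j\le s+1 .
\end{equation}
The truncation $\Lambda_{i-1}$ is called \emph{increasing} if $\lambda_j>u_j$ for $1\le j<i$. By \eqref{eq:u}, this amounts to
\begin{equation}\label{eq:incr}
0=\delta_{-1}=\delta_0<\delta_1<\cdots<\delta_{i-1}.
\end{equation}
An increasing truncation agrees with a translate of $\Gamma$ from slightly below $u_i$ onwards.

\begin{lemma}[Delorme]\label{lem:tail}
Let $1\le i\le s+1$ and suppose that $\Lambda_{i-1}$ is increasing. Then:
\begin{enumerate}
\item $u_i+c_i<nm$.
\item An integer $p>u_i-n-m$ belongs to $\Lambda_{i-1}$ if and only if $p+c_i\in\Gamma$.
\item $t_i<nm$, and $p+c_i<nm$ for every integer $p\notin\Lambda_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (3) follows from the other two. Indeed $t_i\le u_i\le u_i+c_i$, and for $p\notin\Lambda_{i-1}$ we use (1) if $p\le u_i$ and (2) if $p>u_i$.

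For $i=1$, statements (1) and (2) hold because $n+m<nm$ and $\Lambda_0=\Gamma\setminus\{0\}$. Assume them for some $i\le s$, and assume that $\lambda_i>u_i$. By (2), the positive integer $g=\lambda_i+c_i$ is not in $\Gamma$. Hence
$$
g=nm-an-bm,\qquad 1\le a<m,\quad 1\le b<n .
$$
Note that $an\ne bm$. The rest of the argument is symmetric in $n$ and $m$, so we may suppose that $an<bm$. For $\alpha,\beta\ge0$, statement (2) and \eqref{eq:gaps} give
$$
\lambda_i+\alpha n+\beta m\in\Lambda_{i-1}\iff g+\alpha n+\beta m\in\Gamma\iff \alpha\ge a\ \text{ or }\ \beta\ge b .
$$
Therefore $u_{i+1}=\lambda_i+an$ and $c_{i+1}=c_i+an$, so that
$$
\lambda_i+c_{i+1}=(n-b)m,\qquad u_{i+1}+c_{i+1}=an+(n-b)m<nm .
$$
This is (1) for $i+1$. Now take $p>u_{i+1}-n-m$. Since $u_{i+1}>u_i$, statement (2) shows that $p$ lies in $\Lambda_i=\Lambda_{i-1}\cup(\lambda_i+\Gamma)$ if and only if
$$
p+c_{i+1}\in(an+\Gamma)\cup\bigl((n-b)m+\Gamma\bigr).
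$$
This union is contained in $\Gamma$, and any element of $\Gamma$ outside it is at most
$$
(a-1)n+(n-b-1)m=u_{i+1}+c_{i+1}-n-m<p+c_{i+1}.
$$
This proves (2) for $i+1$.
\end{proof}

\section{Divisorial Orders of a Standard Basis}

We fix a standard basis $\omega_{-1}=dx,\ \omega_0=dy,\ \omega_1,\dots,\omega_s$ for $\mathcal C$. The numbers $\lambda_j,u_j,t_j,c_j,\delta_j$ and the sets $\Lambda_j$ always refer to $\mathcal C$. The next proposition will be applied first to $\mathcal C$ and then to its semiroots.

\begin{prop}\label{prop:key}
Let $\mathcal D$ be an $E$-cusp and let $1\le i\le s+1$. Suppose that $\Lambda_{i-1}$ is increasing and that
$$
\nu_E(\omega_j)=t_j,\qquad \nu_{\mathcal D}(\omega_j)=\lambda_j,\qquad -1\le j<i .
$$
Let $\eta$ be a $1$-form whose value $q=\nu_{\mathcal D}(\eta)$ is finite and lies outside $\Lambda_{i-1}$. Then:
\begin{enumerate}
\item $\nu_E(\eta)\ge t_i$ and $q>u_i$.
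\item $\delta_{\mathcal D}(\eta)\ge\delta_{\mathcal D}(\theta)$ for every $1$-form $\theta$ with $\nu_E(\theta)=t_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $q$ is positive and not in $\Lambda_0$, we have $q\notin\Gamma$. As $\nu_E(\eta)\in\Gamma$, it follows that $\nu_E(\eta)<q<nm$. In particular $\delta_{\mathcal D}(\eta)>0=\delta_0$. Let $j$ be the largest index in $\{1,\dots,i\}$ with $\delta_{\mathcal D}(\eta)>\delta_{j-1}$, and put $\gamma=\nu_E(\eta)-t_j$. By \eqref{eq:u},
\begin{equation}\label{eq:q}
q=t_j+\gamma+\delta_{\mathcal D}(\eta)>u_j+\gamma .
\end{equation}

We claim that $\gamma\in\Gamma$. For $k<j$ we have $\delta_{\mathcal D}(\omega_k)=\delta_k<\delta_{\mathcal D}(\eta)$, by \eqref{eq:incr}. Lemma \ref{lem:jac}, applied to $J(\omega_k,\eta)$, gives $\lambda_k+c_j+\gamma\in\Gamma$. Hence
$$
\Lambda_{j-1}+c_j+\gamma\subset\Gamma ,
$$
and so $p=F-c_j-\gamma$ is not in $\Lambda_{j-1}$. By \eqref{eq:q} and Lemma \ref{lem:tail}(3), we have $u_j+\gamma+c_j<q+c_j<nm$, which gives $p>u_j-n-m$. Lemma \ref{lem:tail}(2) now says that $F-\gamma=p+c_j\notin\Gamma$, and the claim follows from \eqref{eq:gaps}.

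In particular $\nu_E(\eta)\ge t_j$ and $q>u_j$. Then $q+c_j\notin\Gamma$, by Lemma \ref{lem:tail}(2). Let $\theta$ be a $1$-form with $\nu_E(\theta)=t_j$, and recall that $t_j<nm$. If $\delta_{\mathcal D}(\eta)<\delta_{\mathcal D}(\theta)$, Lemma \ref{lem:jac} would give $q+c_j\in\Gamma$. Therefore $\delta_{\mathcal D}(\eta)\ge\delta_{\mathcal D}(\theta)$.

It remains to see that $j=i$. If $j<i$, the choice $\theta=\omega_j$ gives $\delta_{\mathcal D}(\eta)\ge\delta_j$, and equality holds by the maximality of $j$. Then $q=t_j+\gamma+\delta_j=\lambda_j+\gamma$ belongs to $\Lambda_{i-1}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:orders}
For $1\le i\le s$ we have $\lambda_i>u_i$ and $\nu_E(\omega_i)=t_i$.
\end{prop}

\begin{proof}
Assume the result for the indices smaller than $i$, so that the hypotheses of Proposition \ref{prop:key} hold for $\mathcal D=\mathcal C$. We first construct a $1$-form $\theta$ with
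$$
\nu_E(\theta)=t_i,\qquad \nu_{\mathcal C}(\theta)\ge\lambda_i .
$$
If $i=1$, start with $\theta=nx\,dy-my\,dx$, whose value is greater than $n+m=u_1$. If $i\ge2$, start with a monomial multiple $\theta$ of $\omega_{i-1}$ of value $u_i$. In both cases $\nu_E(\theta)=t_i$.

Suppose that $q=\nu_{\mathcal C}(\theta)<\lambda_i$. Then $q\in\Lambda_{i-1}$, so $q$ is the value of a monomial multiple $\rho$ of some $\omega_k$ with $k\le i-1$. When $q=u_i$ we can and do take $k\le i-2$; this case occurs only for $i\ge2$, so that $\delta_k<\delta_{i-1}$. Whether $q=u_i$ or $q>u_i$, we get from \eqref{eq:u} and \eqref{eq:incr} that
$$
\nu_E(\rho)=q-\delta_k>u_i-\delta_{i-1}=t_i .
$$
Subtracting a suitable constant multiple of $\rho$ from $\theta$ therefore raises $\nu_{\mathcal C}(\theta)$ and preserves $\nu_E(\theta)$. Finitely many such steps give the required $\theta$.

Proposition \ref{prop:key}, with $\eta=\omega_i$, now gives $\lambda_i>u_i$, $\nu_E(\omega_i)\ge t_i$ and
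$$
\lambda_i-\nu_E(\omega_i)\ge\delta_{\mathcal C}(\theta)\ge\lambda_i-t_i .
$$
Hence $\nu_E(\omega_i)=t_i$.
\end{proof}

\section{The Semimodule of an Analytic Semiroot}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:orders} and the definition of $\omega_{s+1}$, all the truncations are increasing, $\nu_E(\omega_j)=t_j$ for every $j$, and
$$
0=\delta_{\mathcal C}(\omega_{-1})=\delta_{\mathcal C}(\omega_0)<\delta_{\mathcal C}(\omega_1)<\cdots<\delta_{\mathcal C}(\omega_{s+1})=\infty .
$$
Moreover $t_i<nm$, by Lemma \ref{lem:tail}(3). So Lemma \ref{lem:initial}(2) applies to $\omega_i$, and the semiroot $\mathcal D=\mathcal C^i_P$ exists and is unique.

Take $j<i$ and put $J=J(\omega_j,\omega_i)$. Lemma \ref{lem:jac}, applied on $\mathcal C$ and on $\mathcal D$, gives
$$
\nu_{\mathcal C}(J)=\lambda_j+c_i,\qquad \nu_{\mathcal D}(J)=\nu_{\mathcal D}(\omega_j)+c_i .
$$
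By Lemma \ref{lem:tail}(1) we have $\nu_E(J)\le\lambda_j+c_i\le u_i+c_i<nm$. Thus $\nu_{\mathcal C}(J)=\nu_{\mathcal D}(J)$ by Lemma \ref{lem:initial}(1), and we conclude that
$$
\nu_{\mathcal D}(\omega_j)=\lambda_j,\qquad -1\le j<i .
$$
Hence $\Lambda_{i-1}\subset\Lambda^{\mathcal D}$, and Proposition \ref{prop:key} applies to $\mathcal D$. A $1$-form $\eta$ with a finite value outside $\Lambda_{i-1}$ would satisfy $\delta_{\mathcal D}(\eta)\ge\delta_{\mathcal D}(\omega_i)=\infty$, which is absurd. Therefore $\Lambda^{\mathcal D}=\Lambda_{i-1}$.

The minimal generators of this semimodule are $\lambda_{-1},\dots,\lambda_{i-1}$, so $\omega_{-1},\dots,\omega_{i-1}$ is a standard basis for $\mathcal D$. By \eqref{eq:axes}, the last critical order of $\mathcal D$ is $t_i$. Since $\nu_E(\omega_i)=t_i$ and $\nu_{\mathcal D}(\omega_i)=\infty$, appending $\omega_i$ gives an extended standard basis for $\mathcal D$.
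\end{proof}

\begin{example}
For the cusp $(t^5,\,t^{11}+t^{12}+t^{13})$ studied in \cite{CCS}, the generators of $\Lambda$ are $5,11,17,23,29$, and one can take
$$
\omega_1=5x\,dy-11y\,dx,\qquad \omega_2=11x\,\omega_1-5y\,dy .
$$
Here $t_2=21$ and $c_2=5$. The Jacobians with $\omega_2$ are
$$
J(dx,\omega_2)=55x^2-5y,\qquad J(dy,\omega_2)=121xy,\qquad J(\omega_1,\omega_2)=55y^2 .
$$
Their values on every $E$-cusp are $10$, $16$ and $22$. Subtracting $c_2$, we obtain the generators $5,11,17$ of the semimodule of each $\mathcal C^2_P$, without integrating $\omega_2$.
\end{example}

\end{document}
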